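# Cramér-type moderate deviations for the Studentized bootstrap: exact ranges under finite moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bootstrap-$t$ is used both to estimate the tail of Student's statistic and to set confidence limits and critical values. We determine how far into the tail each use is valid when the data have only a finite $p$th moment, $p>2$. The tail estimate has vanishing relative error for $x=o(n^{1/2-1/(p\wedge6)})$. Confidence limits and tests have error probability $\alpha\{1+o(1)\}$ for $\log(1/\alpha)=o(n^{1-2/(p\wedge4)})$. Both ranges are sharp for every $p$, and we identify the limits at the two endpoints $x\asymp n^{1/3}$ and $\log(1/\alpha)\asymp n^{1/2}$. As an application, a theorem of Fan, Hall and Yao on simultaneous tests holds with boundedness replaced by a finite fourth moment, and its range cannot be enlarged even for bounded data.

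## 1. Introduction

The Studentized bootstrap, or bootstrap-$t$, is a standard method of inference for a mean. Its accuracy at a fixed level is well understood through Edgeworth expansions [Hall (1988)]. Simultaneous inference, however, uses levels that may be exponentially small in the sample size, and then only relative errors are informative.

Two questions arise. The first concerns *estimation*: for which $x$ is $P^*(T^*\ge x)$ a ratio-consistent estimate of $P(T\ge x)$? For the standardized mean with exponential moments, Hall (1990) found the range $x=o(n^{1/3})$. Jing, Feuerverger and Robinson (1994) treated smooth functions of means under exponential moment and smoothness conditions; see also Robinson and Skovgaard (1998). Wood (2000) showed how the approximation for the mean breaks down under heavier tails. For Student's statistic, Jing, Shao and Wang (2003) obtained $x=o(n^{1/6})$ under a finite third moment. The expansions of Wang (2005, 2011) allow one to reach $o(n^{1/4})$, but no further, since their remainder is of order $x^4/n$.

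The second question concerns *calibration*: for which $\alpha$ does a bootstrap-$t$ confidence limit fail with probability close to $\alpha$? This does not follow from the first question, because failures occur on atypical samples. Fan, Hall and Yao (2007) proved accuracy for $\log(1/\alpha)=o(n^{1/2})$ when the data are bounded, and suggested that this range might be conservative. Delaigle, Hall and Jin (2011) allowed unbounded data, but took the statistic to be independent of the critical value. Their bounds carry an additive remainder, which is polynomial under finite moments and at best $\exp(-n^{3/8})$ under exponential tails.

Liu and Shao (2014) and Chang, Shao and Zhou (2016) studied a different procedure, which pools resamples across many tests. They assumed sub-Gaussian tails, or else truncated the data and assumed six moments. Recent multivariate self-normalized results [Liu et al. (2026), arXiv:2612.11551] concern chi-square or Gaussian calibration. To our knowledge, it has remained open whether the unmodified bootstrap-$t$ is calibrated at exponentially small levels under any finite moment condition, and what the exact range is in either question.

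We answer both questions. The method is that of Shao and Zhou (2016), as refined to second order by Chang, Shao and Zhou (2016). One regards a Studentized statistic as a perturbed self-normalized sum, passes to a conjugate measure with a linear-quadratic exponent, and removes the perturbation by a randomized concentration inequality. Here the perturbation is the bootstrap critical value itself. The main new ingredient shows that an outlier of arbitrary size lowers the rejection threshold $x$ for the other observations by only $O(1/x)$. Thus the bootstrap-$t$ inherits the robustness of Student's statistic.

Section 2 states the main results and Section 3 applies them to multiple testing. Section 4 is a discussion. The proofs are in the Supplement that follows it.

## 2. Moderate deviations for the Studentized bootstrap

We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a\wedge b=\min(a,b)$. Let $X,X_1,\dots,X_n$ be i.i.d. with $EX=0$ and $EX^2=1$; unless stated otherwise, their law may depend on $n$. Put
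$$
T=\frac{n^{1/2}\bar X}{\hat\sigma},\qquad T^*=\frac{n^{1/2}(\bar X^*-\bar X)}{\hat\sigma^*},\qquad \hat\sigma^2=\frac1n\sum_{i=1}^n(X_i-\bar X)^2 ,
$$
with $0/0=0$. Stars refer to a resample of size $n$ drawn with replacement, and $P^*$ is probability given the data. The one-sided and symmetric bootstrap $p$-values are
$$
\hat p_+=P^*(T^*\ge T),\qquad \hat p_s=P^*(|T^*|\ge|T|).
$$
The event that the corresponding bootstrap-$t$ confidence set misses the mean lies between $\{\hat p<\alpha\}$ and $\{\hat p\le\alpha\}$. Our limits are unaffected by replacing $\alpha$ with $\alpha\{1+o(1)\}$, so they apply to these events too.

When the moments exist, let $\gamma=EX^3$ and $\kappa=EX^4-3$. For $q\in\{4,6\}$ define
$$
\Delta_q(x)=nE\big(|Y|^q\wedge Y^2\big),\qquad Y=xX/n^{1/2}.
$$
For $2<p\le q$ we have $\Delta_q(x)\le x^pn^{1-p/2}E|X|^p$.

### 2.1. A review of the known ranges

The closest earlier results are the following. Neither is used in our proofs.

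**Theorem 2.1.**

(i) [Jing, Shao and Wang (2003)] *If $X$ has a fixed law with $E|X|^p<\infty$, $2<p\le3$, then $P^*(T^*\ge x)/P(T\ge x)\to1$ almost surely, uniformly in $0\le x\le o(n^{1/2-1/p})$.*

(ii) [Fan, Hall and Yao (2007)] *If $|X|\le K$ for a constant $K$, $\alpha\to0$ and $\log(1/\alpha)=o(n^{1/2})$, then the symmetric bootstrap-$t$ test has level $\alpha\{1+o(1)\}$.*

### 2.2. Estimation of tail probabilities

**Theorem 2.2.**

(i) *If $x_n\ge1$ and $\Delta_6(x_n)\to0$, then*
$$
\sup_{0\le x\le x_n}\left|\frac{P^*(T^*\ge x)}{P(T\ge x)}-1\right|\to0\quad\text{in probability.}
$$
*In particular, this holds if $E|X|^p=O(1)$ for some $2<p\le6$ and $x_n=o(n^{1/2-1/p})$.*

(ii) *If $X$ has a fixed law with $EX^6<\infty$ and $x_n^3/n\to\rho\in(0,\infty)$, then*
$$
\log\frac{P^*(T^*\ge x_n)}{P(T\ge x_n)}\ \xrightarrow{d}\ N(0,\rho^2v^2),\qquad v^2=\operatorname{var}\big(X^3/3-\gamma X^2/2-X\big).
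$$

Thus six moments suffice for the full range $o(n^{1/3})$, with no smoothness condition. Since $v>0$ whenever $X$ takes more than three values, further moments do not enlarge the range.

### 2.3. Accuracy of confidence limits and tests

**Theorem 2.3.** *Let $\alpha=\alpha_n\to0$ and $z=\{2\log(1/\alpha)\}^{1/2}$.*

(i) *If $\Delta_4(z)\to0$, then*
$$
P(\hat p_+\le\alpha)\sim\alpha\quad\text{and}\quad P(\hat p_s\le\alpha)\sim\alpha .
$$
*In particular, this holds if $E|X|^p=O(1)$ for some $2<p\le4$ and $\log(1/\alpha)=o(n^{1-2/p})$.*

(ii) *Let $X$ have a fixed law with $EX^4<\infty$, and put $\omega=\kappa-3\gamma^2/2$. If $z^4/n\to\tau\in(0,\infty)$, then*
$$
\frac{P(\hat p_+\le\alpha)}{\alpha}\to e^{\tau\omega/3},\qquad
\frac{P(\hat p_s\le\alpha)}{\alpha}\to\vartheta(\tau):=\begin{cases}e^{\tau\omega/3},&\gamma\ne0,\\ 1/\cosh(\tau\kappa/3),&\gamma=0.\end{cases}
$$

The constant $\omega$ also governs the $n^{-1}$ term of the one-sided coverage error at fixed levels [Hall (1988)].

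The two ranges differ for a simple reason. The logarithm of the bootstrap tail contains $x^3n^{-1/2}$ times the sample skewness. The error of the sample skewness is of order $n^{-1/2}$ on a typical sample, but of order $xn^{-1/2}$ on a sample with $T\approx x$.

### 2.4. Sharpness under fewer moments

**Theorem 2.4.** *Let $p>2$, $c>0$ and $x_n=cn^{1/2-1/p}$. There are laws with $EX=0$, $EX^2=1$ and $E|X|^p=O(1)$ such that, for all large $n$:*

(i) *if $p<6$, then $P^*(T^*\ge x_n)\le\frac13P(T\ge x_n)$ with probability at least $1/3$;*

(ii) *if $p<4$ and $\alpha=e^{-x_n^2/2}$, then $P(\hat p_+\le\alpha)\ge3\alpha$ and $P(\hat p_s\le\alpha)\ge3\alpha$.*

Theorems 2.2–2.4 give the exact ranges over classes of laws with bounded $p$th moment.

| Moments | Estimation | Calibration |
|---|---|---|
| $2<p\le4$ | $x=o(n^{1/2-1/p})$ | $\log(1/\alpha)=o(n^{1-2/p})$ |
| $4\le p\le6$ | $x=o(n^{1/2-1/p})$ | $\log(1/\alpha)=o(n^{1/2})$ |
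| $p\ge6$, or bounded data | $x=o(n^{1/3})$ | $\log(1/\alpha)=o(n^{1/2})$ |

## 3. Multiple testing via the bootstrap-$t$

Suppose that $\nu=\nu_n\to\infty$ means are tested, each from its own i.i.d. sample of size $n$. Let $\hat p_1,\dots,\hat p_\nu$ be the symmetric bootstrap $p$-values, let $\nu_0$ be the number of true nulls, and fix $q\in(0,1)$.

**Theorem 3.1.**

(i) *Suppose that the standardized null distributions have uniformly bounded $p$th moments for some $2<p\le4$, and that $\log\nu=o(n^{1-2/p})$. Then*
$$
P(\hat p_k\le\alpha)/\alpha\to1\quad\text{uniformly over true nulls $k$ and }\alpha\in[q/\nu,q].
$$
*Hence Bonferroni's procedure has familywise error rate at most $q+o(1)$, under any dependence between samples. For independent samples, the Benjamini–Hochberg procedure has false discovery rate $\{1+o(1)\}q\nu_0/\nu$.*

(ii) *Suppose that the samples are independent, all nulls are true, and all observations have one fixed nondegenerate law with a finite fourth moment. Test each hypothesis at level $1-(1-q)^{1/\nu}$. If $\log\nu\sim cn^{1/2}$ with $c>0$, the familywise error rate tends to $1-(1-q)^{\vartheta(4c^2)}$.*

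For uniformly distributed data, $\vartheta(4c^2)=1/\cosh(8c^2/5)<1$. So the condition $\log\nu=o(n^{1/2})$ of Fan, Hall and Yao (2007) cannot be relaxed, even under their boundedness assumption. For skewed data with $\omega>0$, the error rate exceeds its nominal value at this boundary.

## 4. Discussion

At a fixed level, using the same sample for the statistic and for its critical value is a minor complication. In the far tail it has two effects. It biases the sample skewness on the rejection region, which stops calibration at $\log(1/\alpha)\asymp n^{1/2}$. It also gives protection against heavy tails, since an observation large enough to distort the bootstrap distribution also shrinks $T$.

Our results concern the exact bootstrap distribution, without Monte Carlo error. Theorem 2.2 gives convergence in probability, not almost sure convergence. We do not treat pooled or iterated resampling.

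## Supplement: Proofs

All quantities may depend on $n$, and $C,c$ denote positive constants that do not. The lemmas hold along arbitrary sequences satisfying their hypotheses, and therefore hold uniformly.

For a sample $y_1,\dots,y_n$, put
$$
S=\sum_i y_i,\qquad U=\sum_i y_i^2,\qquad N=S/\sqrt U .
$$
Then $T=N(1-N^2/n)^{-1/2}$. Likewise, $T^*$ is the same odd increasing function of $N^*$, the self-normalized sum of the $y_i^*-\bar y$. These statistics are scale invariant.

### A.1. The conjugate measure and randomized concentration

Given $t>0$, let
$$
L=S-U/2,\qquad M=Ee^{tL},\qquad dQ=M^{-1}e^{tL}\,dP .
$$
An i.i.d. sample remains i.i.d. under $Q$.

Split the indices into two halves. Call $R\ge0$ *small* if $R\le\max(R_1,R_2)$, where $R_j\ge0$ depends only on the $j$th half and $E_Qe^{KR_j}\to1$ for every $K>0$. Sums and constant multiples of small variables are small. By Bernstein's inequality, $|\sum_if(y_i)-b|$ is small if $\sup|f|\to0$ on the support, $nE_Qf^2\to0$ and $nE_Qf-b\to0$.

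The next lemma follows the scheme of Shao and Zhou (2016). For our remainders, the standard device of conditioning on half the sample gives the concentration inequality.

**Lemma A.1.** *Let the $y_i$ be i.i.d. with $|y_i|\le\varepsilon\to0$. Suppose that $x\to\infty$, $t\to1$, $E_QS=x^2+o(x)$ and $E_QU=x^2+o(x)$.*

(a) $P(N\ge x)\sim Me^{-tx^2/2}/(x\sqrt{2\pi})$.

(b) *Let $R$ be small and $A_r=\{N\ge x-(r+R)/x,\ U\le4x^2\}$. Uniformly in $r\ge0$, and for each fixed $\eta>0$,*
$$
P(A_r)\le Ce^{Cr}P(N\ge x),\qquad P(A_r,\ R\ge\eta)\le o(1)\,e^{Cr}P(N\ge x).
$$

*Proof.* Put $H=L-x^2/2$, so that $P(A)=Me^{-tx^2/2}E_Q(e^{-tH};A)$ for every event $A$. Under $Q$, $H$ has mean $o(x)$. Its variance is asymptotic to $x^2$, because $x^2/n=O(\varepsilon^2)$. The Berry–Esseen theorem applies with error $O(\varepsilon/x)$ to $L$ and to each of its halves. Hence
$$
E_Q(e^{-tH};H\ge0)=\int_0^\infty te^{-tv}Q(0\le H\le v)\,dv\sim\frac1{x\sqrt{2\pi}}. \tag{A.1}
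$$
Moreover, given either half, $H$ lies in any interval of length $l$ with probability at most $C(l+\varepsilon)/x$.

Let $R'$ be small. Split according to which $R_j'$ is larger, condition on that half, and sum over unit intervals. For $r,\eta\ge0$ this gives
$$
E_Q(e^{-tH};\,H\ge-r-R',\ R'\ge\eta)\le\frac{Ce^{2r}}x\sum_{j=1}^2E_Q(e^{2R_j'};R_j'\ge\eta). \tag{A.2}
$$
The last sum is $O(1)$ for $\eta=0$, and $o(1)$ for fixed $\eta>0$.

Now let $R_0=(\sqrt U-x)^2/2$, so that $H+R_0=S-x\sqrt U$. We have $R_0\le g(|U-x^2|)$, where $g(v)=\min(v^2/x^2,v)$ is increasing and $g(2v)\le4g(v)$. Write $U-x^2=V_1+V_2+o(x)$, with $V_j$ the $Q$-centered half sums. Bernstein's inequality gives
$$
Q(|V_j|\ge v)\le2\exp\{-cg(v)/\varepsilon^2\}.
$$
Thus $R_0$ is small.

For (a), note that $\{H\ge0\}\subset\{N\ge x\}\subset\{H\ge-R_0\}$. Splitting at $R_0=\eta\le1$ and using (A.2),
$$
E_Q(e^{-tH};-R_0\le H<0)\le C(\eta+\varepsilon)/x+o(1/x).
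$$
Since $\eta$ is arbitrary, (a) follows from (A.1). For (b), on $A_r$ we have $H\ge-2r-(R_0+2R)$. Apply (A.2) with $R'=R_0+2R$. ∎

From now on, $\zeta,\zeta_1,\dots,\zeta_n$ are i.i.d., $a_j=nE\zeta^j$, and
$$
|\zeta|\le\varepsilon\to0,\qquad x\to\infty,\qquad a_1=O(1),\qquad a_2=x^2. \tag{A.3}
$$
Write $S',U',N'$ for $S,U,N$ computed from the $\zeta_i$. By Hölder's inequality,
$$
a_3^2\le x^2a_4,\qquad a_4^2\le x^2a_6,\qquad x^4/n\le a_4\le\varepsilon^2x^2,\qquad x^6/n^2\le a_6. \tag{A.4}
$$
Put $h=a_3/x^2$ and $d=(a_4+1)/x^2$. Both tend to zero, and $h^2\le d$.

The following expansion is of a classical type. The two-parameter tilt goes back to Shao (1997), and the skewness term is that of Wang (2005).

**Lemma A.2.** *Under (A.3), there are $s,t$ such that $y_i=s\zeta_i$ satisfy $E_QS=E_QU=x^2$, and*
$$
s^2=1-h+O(d),\qquad t=1+h+O(d). \tag{A.5}
$$
*Moreover,*
$$
P(N'\ge x)=\frac1{x\sqrt{2\pi}}\exp\Big\{-\frac{x^2}2+a_1-\frac{a_3}3-\frac{a_4}{12}+o(1+a_4)\Big\}. \tag{A.6}
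$$

*Proof.* For bounded $t$ and $y$,
$$
e^{t(y-y^2/2)}=1+ty+\frac{t^2-t}2y^2+\Big(\frac{t^3}6-\frac{t^2}2\Big)y^3+\Big(\frac{t^4}{24}-\frac{t^3}4+\frac{t^2}8\Big)y^4+O(|y|^5). \tag{A.7}
$$
The expectation of the left side at $y=s\zeta$ is $1+O(x^2/n)$. Using (A.4), uniformly for $(ts^2,s^2)\in[1/2,2]^2$,
$$
x^{-2}E_QS=ts^2+\tfrac12(t^2-t)s^3h+O(d),\qquad x^{-2}E_QU=s^2+ts^3h+O(d).
$$
The continuous map
$$
(ts^2,s^2)\mapsto(ts^2+1-x^{-2}E_QS,\ s^2+1-x^{-2}E_QU)
$$
sends this square into itself for large $n$. At a Brouwer fixed point, $E_QS=E_QU=x^2$. The two expansions give $|t-1|+|s-1|=O(|h|+d)$. Substituting back gives (A.5) and $ts^2=1+O(d)$.

Let $G=n(M^{1/n}-1)$. By (A.7), $G=O(1+|a_3|+a_4)$, so $\log M=G+o(1+a_4)$ by (A.4). The terms of $G-tx^2/2$ are as follows.

- The linear term is $a_1+o(1)$.
- The quadratic term, together with $-tx^2/2$, is $-x^2/2+x^2(t-1)(ts^2-1)/2=-x^2/2+o(1+a_4)$.
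- The coefficient of $a_3$ is $s^3(t^3/6-t^2/2)=-\frac13-\frac12(t+s^2-2)+O(d)=-\frac13+O(d)$, and $a_3d=h(1+a_4)$.
- The remaining terms equal $-a_4/12+o(a_4)$.

Lemma A.1(a) now gives (A.6). ∎

### A.2. Samples with outliers

**Model (M).** Assume (A.3). Each index belongs to a set $J$ independently with probability $\delta/n$, where $\delta\to0$. For $i\notin J$, let $y_i=\zeta_i$. The values $y_i$, $i\in J$, are drawn independently from an arbitrary law. The set $J$ and these values are independent of $(\zeta_1,\dots,\zeta_n)$.

Put $k=|J|$ and $B=J^c$. Let $S_B,U_B,N_B$ be computed from $(y_i)_{i\in B}$. With $\theta=\max\{\varepsilon^{1/2},(\log(1/\delta))^{-1/2}\}\to0$, define
$$
\mathcal G=\{|S'|\le3x^2,\ |U'-x^2|\le\theta x^2,\ k\le\theta x^2\}.
$$
Bernstein's inequality and the bound $P(k\ge j)\le\delta^j$ give $P(\mathcal G^c)=O(e^{-4x^2})$. By (A.6), this is $o\{P(N'\ge x)\}$. On $\mathcal G$,
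$$
S_B=S'+O(k),\qquad U_B=U'+O(k),\qquad N_B=N'+O(k/x). \tag{A.8}
$$

**Lemma A.3.** *Under (M), $P(N\ge x)\sim P(N'\ge x)$.*

*Proof.* The event $k=0$ has probability $1-o(1)$ and is independent of $N'$. In general, the Cauchy–Schwarz inequality gives $N\le\{\max(N_B,0)^2+k\}^{1/2}$. So on $\mathcal G$, $N\ge x$ implies $N'\ge x-Ck/x$. By independence and Lemma A.1(b),
$$
P(N\ge x,\ k\ge1,\ \mathcal G)\le C\sum_{j\ge1}\delta^je^{Cj}P(N'\ge x)=o\{P(N'\ge x)\}.\qquad∎
$$

### A.3. The bootstrap tail estimate

Let $Z_j=\sum_i\zeta_i^j-a_j$ and
$$
\Xi=\frac{a_3Z_2}{2x^2}-\frac{Z_3}3+\frac{x^2Z_1}n .
$$
By (A.4), each of the three terms has mean zero and variance at most $a_6$.

**Proposition A.1.** *Under (M), if $a_6=O(1)$, then*
$$
\sup_{0\le r\le1}\left|\log\frac{P^*(N^*\ge rx)}{P(N\ge rx)}+ra_1-r^3\Xi\right|\to0\quad\text{in probability.}
$$

*Proof.* We may work on $\{k=0\}$. By Lindeberg's theorem, $N$ is asymptotically standard normal, and so is $N^*$ conditionally, in probability. The claim therefore holds for $rx\le u_n$, if $u_n\to\infty$ slowly enough. Let $u=rx\ge u_n$. All $O_P$ and $o_P$ bounds below are uniform in $r$.

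Put $\hat\zeta_i=\zeta_i-\bar\zeta$ and $D_j=\sum_i\hat\zeta_i^j-a_j$. We have $\bar\zeta=O_P(x/n)$ and $U'/x^2\to1$ in probability. Also $x^3/n=O(1)$ and $a_4=O(x)$ by (A.4). Hence
$$
D_1=-a_1,\qquad D_2=Z_2+o_P(1),\qquad D_3=Z_3-3x^2Z_1/n+o_P(1).
$$
For $j\ge4$,
$$
|D_j|\le|Z_j|+4j(2\varepsilon)^{j-3}|\bar\zeta|U',\qquad E|Z_j|\le\varepsilon^{j-3}a_6^{1/2}.
$$
Thus $\sum_{j\ge4}2^j|D_j|=o_P(1)$.

Take $(s,t)$ from Lemma A.2, applied to $r\zeta$ at level $u$, and let $\sigma=sr$. We use the same $\sigma$ and $t$ for the empirical law of the $\hat\zeta_i$. For $l=0,1,2$, set
$$
f_l(y)=y^le^{t(y-y^2/2)},\qquad \mathcal D_l=\sum_if_l(\sigma\hat\zeta_i)-nEf_l(\sigma\zeta).
$$
The Taylor coefficients of $f_l$ are uniformly bounded, by Cauchy's estimate. By (A.5),
$$
(t^2-t)\sigma^2=\{1+o(1)\}r^3a_3/x^2+O\{(a_4+1)/x^2\},
$$
and $(a_4+1)|D_2|/x^2=O_P(x^{-1/2})$. Therefore (A.7) yields
$$
\mathcal D_0=-ra_1+r^3\Xi+o_P(1)=O_P(1).
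$$
Similarly,
$$
|\mathcal D_1|+|\mathcal D_2|=O_P(1+r^2a_4^{1/2})=O_P(1+\varepsilon u)=o_P(u).
$$

It follows that, for the empirical law, the tilted means of $S$ and $U$ are $u^2+o_P(u)$. Its normalizing constant $\hat M$ satisfies $\log(\hat M/M)=\mathcal D_0+o_P(1)$. Lemma A.1(a), applied to both laws, gives
$$
P^*(N^*\ge u)/P(N'\ge u)=\{1+o_P(1)\}\hat M/M .
$$
Lemma A.3 at level $u$ completes the proof. ∎

### A.4. The level of the bootstrap test

Assume $a_4=O(1)$, so that $a_3=O(x)$ and $x^4/n=O(1)$. For $u=rx\in[x/2,2x]$, define
$$
\pi_\pm(u)=\frac1{u\sqrt{2\pi}}\exp\Big(-\frac{u^2}2\mp\frac{r^3a_3}3-\frac{r^4a_4}{12}\Big),\qquad \Omega=a_4-\frac{3x^4}n-\frac{3a_3^2}{2x^2}.
$$
By (A.6) and direct differentiation, uniformly on this interval,
$$
P(\pm N'\ge u)\sim e^{\pm ra_1}\pi_\pm(u),\qquad(\log\pi_\pm)'(u)\sim-u. \tag{A.9}
$$

**Proposition A.2.** *Under (M), suppose that $a_4=O(1)$ and $2\log(1/\alpha)\sim x^2$. Then*
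$$
P(\hat p_+\le\alpha)\sim\alpha e^{a_1+\Omega/3},\qquad
P(\hat p_s\le\alpha)=e^{a_1}\pi_+(v_+)+e^{-a_1}\pi_-(v_-)+o(\alpha),
$$
*where $v_\pm$ solves $e^{-\Omega/3}\pi_\pm(v)+e^{\Omega/3}\pi_\mp(v)=\alpha$.*

*Proof.* Multiplying $x$ and the data by a common factor $1+o(1)$ leaves the functions $\pi_\pm$ unchanged, and changes $a_1$ and $\Omega$ by $o(1)$. We may thus assume that $\pi_+(x)=\alpha$. Then $P(N'\ge x)\asymp\alpha$.

*Step 1: the perturbation is small.* Let $Q$ be the tilt given by Lemma A.2, and put
$$
\Gamma=\Big|\sum_i\zeta_i^3-a_3-a_4\Big|+\Big|\sum_i\zeta_i^4-a_4\Big|+|h|\,|U'-x^2-a_3| .
$$
The one-observation density of $Q$ is $\{1+ts\zeta+O(\zeta^2)\}\{1+O(x^2/n)\}$. Hence
$$
nE_Q\zeta^3=a_3+a_4+o(1),\qquad nE_Q\zeta^4=a_4+o(1).
$$
By (A.5), $E_QU'=x^2/s^2=x^2+a_3+O(1)$. Since $h\to0$ and $a_6\le\varepsilon^2a_4\to0$, the variable $\Gamma$ is small. It is independent of $k$, and $\Gamma+k=o(x^2)$ on $\mathcal G$.

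*Step 2: resampling without outliers.* Work on $\mathcal G$. Let $P_B^*$ refer to $n$ draws from $(y_i)_{i\in B}$. Let $S_B^*,U_B^*,N_B^*$ be computed from these draws after subtracting $\bar y_B=S_B/(n-k)=O(x^2/n)$.

Let $c_j$ be $n$ times the $j$th central moment of $(y_i)_{i\in B}$. Expanding,
$$
c_2=U'+O(k+1),\qquad c_3=\sum_i\zeta_i^3-\frac{3S'U'}n+O(k)+o(1),\qquad c_4=\sum_i\zeta_i^4+O(k)+o(1).
$$
In particular, $c_2\sim x^2$. Therefore
$$
\begin{aligned}
(x^2/c_2)^{3/2}c_3-a_3&=\{1+o(1)\}(c_3-a_3)-\{\tfrac32+o(1)\}h(c_2-x^2)\\
&=\hat\Omega+O(\Gamma+k)+o(1),
\end{aligned}
$$
where
$$
\hat\Omega=a_4-\frac{3S'U'}n-\frac{3a_3^2}{2x^2}=O(1).
$$
Similarly, $(x^2/c_2)^2c_4=a_4+O(\Gamma+k)+o(1)$. Apply (A.6) to the centered empirical law multiplied by $\pm u/\sqrt{c_2}$. Uniformly on $\mathcal G$ and in $u=rx\in[x/2,2x]$,
$$
\log P_B^*(\pm N_B^*\ge u)=\log\pi_\pm(u)\mp r^3\hat\Omega/3+O(\Gamma+k)+o(1). \tag{A.10}
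$$

*Step 3: the effect of outliers.* We claim that on $\mathcal G$, for large $n$,
$$
\hat p_+\le\alpha\quad\Longrightarrow\quad N'\ge x-C(\Gamma+k+1)/x. \tag{A.11}
$$
Let $D$ and $W$ be the sum and the sum of squares of the positive values among $(y_i)_{i\in J}$. Recall that
$$
T^*=\frac{\sum_iy_i^*-S}{\{\sum_i(y_i^*-\bar y^*)^2\}^{1/2}} .
$$

*Case 1: $D>x^2/10$.* We show that the test does not reject. Since $k=o(x^2)$, we have $W\ge D^2/k\ge x^2$. Put $b=D/\sqrt W\le\sqrt k$. Then $S\le4x^2+D\le41D$, so $N\le41b$. As $b^2=o(n)$, this gives $T\le42b$.

Let $A=2000$. Consider resamples containing each of the $k_+$ positive outliers exactly $A$ times, and no other outlier. They have probability
$$
\frac{n!}{(n-Ak_+)!\,(A!)^{k_+}\,n^{Ak_+}}\Big(1-\frac kn\Big)^{n-Ak_+}\ge e^{-Ck}.
$$
Given this event, the other draws are i.i.d. from $(y_i)_{i\in B}$. By the Markov and Chebyshev inequalities, with probability at least $1/2$ their sum is at least $-6x^2$ and their sum of squares is at most $8x^2$. In that case
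$$
T^*\ge\frac{AD-6x^2-41D}{(AW+8x^2)^{1/2}}\ge\frac{A-101}{(A+8)^{1/2}}\,b\ge42b\ge T .
$$
Thus $\hat p_+\ge e^{-Ck}/2=e^{-o(x^2)}>\alpha$.

*Case 2: $D\le x^2/10$.* Suppose that $\hat p_+\le\alpha$. A resample contains no outlier with probability at least $e^{-2k}$. Given this,
$$
T^*=\frac{S_B^*-(S-n\bar y_B)}{(U_B^*-S_B^{*2}/n)^{1/2}},\qquad S-n\bar y_B\le D+k .
$$
By Bernstein's inequality, the denominator is at least $x/2$ outside an event of $P_B^*$-probability $O(e^{-4x^2})$. Put
$$
u=\max\{T+2(D+k)/x,\ x/2\}.
$$
Outside that event, $N_B^*\ge u$ implies $T^*\ge T$. Hence
$$
\alpha\ge e^{-2k}\{P_B^*(N_B^*\ge u)-O(e^{-4x^2})\}.
$$
If $u<x$, then (A.9) and (A.10) give $x(x-u)\le C(\Gamma+k+1)=o(x^2)$. In particular, $u>x/2$. So, whether or not $u<x$,
$$
T\ge x-2D/x-C(\Gamma+k+1)/x. \tag{A.12}
$$

It follows that $T\ge0.7x$ and $N\ge0.6x$. Since $S\le4x^2$, we get $W\le U\le45x^2$. Also $N\le S/\sqrt{U_B}\le5x$, so $T=N+O(x^3/n)=N+O(1/x)$. As $W/U_B$ is bounded,
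$$
N_B+\frac{2D}x\ge\frac S{\sqrt{U_B}}\ge N\Big(1+\frac W{U_B}\Big)^{1/2}\ge N+\frac{cW}x .
$$
Combining this with (A.12),
$$
N_B\ge x+\frac{cW-4D}x-\frac{C(\Gamma+k+1)}x .
$$
Now $cy^2-4y\ge-4/c$ for every real $y$, so $cW-4D\ge-4k/c$. Together with (A.8), this proves (A.11).

*Step 4: conclusion.* Fix a small $\eta>0$, and let $\mathcal T=\mathcal G\cap\{k=0,\ \Gamma<\eta\}$. Use (A.11), condition on $k$, and apply Lemma A.1(b) with $R=C\Gamma$. This gives
$$
P(\hat p_+\le\alpha,\ \mathcal T^c)\le o(\alpha)+C\alpha\sum_{j\ge1}\delta^je^{Cj}=o(\alpha). \tag{A.13}
$$
In the same way, $P(N'\ge v,\ \mathcal T^c)=o(\alpha)$ whenever $v\ge x-O(1/x)$.

On $\mathcal T$ we have $N=N'$ and $P^*=P_B^*$. If $N=x+O(1)$, then $\hat\Omega=\Omega+o(1)$, and (A.10) gives
$$
P^*(\pm N^*\ge N)=\pi_\pm(N)\exp\{\mp\Omega/3+O(\eta)+o(1)\}. \tag{A.14}
$$
If $N\ge0$ and $|N-x|$ exceeds a large constant, the decision of either test is determined by (A.9), (A.10) and the monotonicity of the bootstrap tails. For the one-sided test this also covers $N<0$.

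Let $v$ solve $e^{-\Omega/3}\pi_+(v)=\alpha$, so that $v=x+O(1/x)$. On $\mathcal T$, for large $n$, the one-sided test rejects if $N\ge v+C\eta/x$ and accepts if $N\le v-C\eta/x$. By (A.9) and (A.13),
$$
P(\hat p_+\le\alpha)=\alpha\exp\{a_1+\Omega/3+O(\eta)+o(1)\}.
$$
Letting $\eta\to0$ proves the first assertion.

For the symmetric test, consider first $T\ge0$. Then $\hat p_s\ge\hat p_+$, so (A.13) again disposes of $\mathcal T^c$. Since $\log(\pi_-/\pi_+)=O(x)$, we have $x-C/x\le v_+\le x+C$. Adding the two tails in (A.14), the preceding argument applies with $v_+$ in place of $v$. It gives
$$
P(\hat p_s\le\alpha,\ T\ge0)=e^{a_1}\pi_+(v_+)+o(\alpha).
$$
Changing the sign of the data reverses $a_1$ and $a_3$ and preserves $\Omega$. This gives the contribution of $T<0$. ∎

### A.5. Proofs of the theorems

*Reduction to (M).* Let $x\to\infty$ and $Y=xX/n^{1/2}$. Suppose that $\Delta_q(x)\to0$. Choose $\varepsilon\to0$ with $\varepsilon^{-q}\Delta_q(x)\to0$. Then
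$$
nE(|Y|^j;|Y|>\varepsilon)\to0,\qquad j=0,1,2. \tag{A.15}
$$
Let $\zeta$ have the law of $Y$ given $|Y|\le\varepsilon$, and call the other values outliers. After rescaling by a factor $1+o(1)$, Model (M) holds with $a_1\to0$ and $a_q\to0$.

Suppose instead that $X$ has a fixed law with $E|X|^q<\infty$, and that $x^qn^{1-q/2}=O(1)$. By dominated convergence, (A.15) holds for all $0\le j\le q$ if $\varepsilon\to0$ slowly. So (M) holds with $a_1\to0$ and $a_q=O(1)$.

*Proof of Theorem 2.2.* We have $\{T\ge u\}=\{N\ge u(1+u^2/n)^{-1/2}\}$, and likewise for $T^*$.

In (i) we may assume $x_n\to\infty$, because $\Delta_6(Kx)\le K^6\Delta_6(x)$ for $K\ge1$. Apply Proposition A.1, noting that $E\Xi^2\le9a_6\to0$.

In (ii), the reduction above gives
$$
\Xi=-\frac{x_n^3}{n^{3/2}}\sum_{i=1}^n\Big\{\frac{X_i^3-\gamma}3-\frac{\gamma(X_i^2-1)}2-X_i\Big\}+o_P(1).
$$
The result follows from Proposition A.1 and the central limit theorem. ∎

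*Proof of Theorem 2.3.* Apply Proposition A.2 with $x=z$.

In (i), $\Omega\to0$ by (A.4). Both $v_+$ and $v_-$ are then within $o(1/x)$ of the root of $\pi_++\pi_-=\alpha$. Both assertions follow.

In (ii), $\Omega\to\tau\omega$, which gives the one-sided limit. By the definition of $v_\pm$,
$$
\frac{\pi_\pm(v_\pm)}\alpha=\Big[e^{-\Omega/3}+e^{\Omega/3}\exp\{\pm\tfrac23a_3(v_\pm/x)^3\}\Big]^{-1}. \tag{A.16}
$$
If $\gamma\ne0$, then $|a_3|\to\infty$, so one of these ratios tends to $0$ and the other to $e^{\tau\omega/3}$. If $\gamma=0$, then $a_3\to0$, and each tends to $1/\{2\cosh(\tau\kappa/3)\}$. ∎

*Proof of Theorem 2.4.* Let $x=x_n$, $\ell=3n^{1/2}/x$ and $\mu=\ell/(n-1)$. Let $X=-\ell$ with probability $1/n$, and otherwise let $X=\mu+\xi$, where $\xi=\pm1$ with equal probabilities. Then
$$
EX=0,\qquad EX^2\to1,\qquad E|X|^p\to1+(3/c)^p .
$$
We may rescale $X$ to unit variance.

With probability tending to $e^{-1}$, no observation equals $-\ell$. Given this event, the sample is i.i.d. from $\mu+\xi$. After scaling, it satisfies (M) with
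$$
\delta=0,\qquad a_1\to3,\qquad a_3\to0,\qquad a_4\sim x^4/n,\qquad a_6\sim x^6/n^2 .
$$

If $p<6$, then $a_6\to0$. By Proposition A.1, the ratio of the bootstrap tail to the conditional tail of $T$ tends to $e^{-3}$ in conditional probability. The unconditional tail is at least $e^{-1}+o(1)$ times the conditional one. This proves (i).

If $p<4$, then $\Omega\to0$. By Proposition A.2 and (A.16), the two conditional levels are asymptotic to $e^3\alpha$ and $\alpha\cosh3$. Since $e^{-1}\cosh3>3$, (ii) follows. ∎

*Proof of Theorem 3.1.* It suffices to check the uniform limit in (i) along sequences of null laws and levels. If $\alpha\to0$, use Theorem 2.3(i). If $\alpha$ stays away from zero, use the asymptotic normality of $T$ and $T^*$. The Bonferroni bound follows.

Let $R_k$ be the number of Benjamini–Hochberg rejections when $\hat p_k$ is replaced by $0$. For independent samples, a standard identity [Benjamini and Yekutieli (2001)] gives
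$$
\mathrm{FDR}=\sum_{k\text{ null}}\ \sum_{j=1}^\nu j^{-1}P(\hat p_k\le qj/\nu)\,P(R_k=j).
$$
This equals $\{1+o(1)\}q\nu_0/\nu$.

In (ii), the individual level satisfies $\alpha\sim-\nu^{-1}\log(1-q)$, so $z^4/n\to4c^2$. Apply Theorem 2.3(ii) and independence. ∎
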